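# Sawon's semistability conjecture for Lagrangian fibrations with constant polarization kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawon conjectured that a very general Lagrangian fibration of a hyperkähler manifold has semistable fibres in codimension one. These fibres are known to be reduced, of type I, II, III or IV. We exclude types II, III and IV whenever some integral class polarizes the smooth fibres with a kernel on which the monodromy is trivial. No assumption is made on the deformation type. We also determine the degree of the discriminant under this hypothesis, and prove the conjecture for all fibrations of the four known deformation types.

## 1. Introduction

Let $X$ be a compact hyperkähler (irreducible holomorphic symplectic) manifold of dimension $2n\ge4$, with symplectic form $\sigma$ and Beauville–Bogomolov–Fujiki form $q$. Let $\pi:X\to\mathbb P^n$ be a Lagrangian fibration. Write $L=\pi^*\mathcal O(1)$, let $F$ be a smooth fibre, and let $\Delta\subset\mathbb P^n$ be the reduced discriminant hypersurface.

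A *general singular fibre* is the fibre over a general point of a component of $\Delta$. It is *semistable* if it is a reduced normal crossing cycle of $\mathbb P^1$-bundles over an abelian variety of dimension $n-1$.

**Conjecture** (Sawon [S2, Conjecture 1]). *For a very general deformation of $\pi$, every general singular fibre is semistable.*

Call $\pi$ *Picard-minimal* if $\mathrm{NS}(X)\cap L^\perp$ has rank one. Equivalently, either $\rho(X)=1$, or $\rho(X)=2$ and $X$ is projective. A very general fibration is Picard-minimal [S2, §3].

### Previous results

Building on Hwang and Oguiso [HO], Sawon [S2, Theorem 2] and Lehn [Le] showed that a general singular fibre of a very general fibration is, up to multiplicity, smooth, semistable, or of type II, III or IV.

In 2026, Kim, Oguiso and Shinder [KOS], and independently Kamenova and Verbitsky [KV], excluded multiple fibres in codimension one. The best result I know is the resulting [KOS, Corollary 1.2]:

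> If $\pi$ is Picard-minimal, then its general singular fibres are reduced, and are semistable or of type II, III or IV.

### New results

Let $\Theta\in H^2(X,\mathbb Z)$ satisfy $q(\Theta,L)>0$. It need not be of type $(1,1)$. Its restriction to $F$ is a polarization with Euler characteristic
$$a=\frac1{n!}\int_X L^n\Theta^n .$$
The kernel $K(\Theta)$ of the associated isogeny $F\to\hat F$ has order $a^2$. The group $\pi_1(\mathbb P^n\setminus\Delta)$ acts on it by monodromy.

**Theorem A.** *Let $\pi$ be Picard-minimal. Suppose that the monodromy acts trivially on $K(\Theta)$ for some $\Theta$ as above. Then every general singular fibre is semistable. Moreover, one of the following holds:*

1. *$a=1$, the general singular fibres are irreducible, and $\deg\Delta=6(n+3)$;*
2. *$a=n+1$ and $\deg\Delta=6(n+1)$.*

If $a=1$, then $K(\Theta)=0$. This gives a purely cohomological criterion.

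**Corollary B.** *If $\int_X L^n\Theta^n=n!$ for some $\Theta\in H^2(X,\mathbb Z)$, then Sawon's conjecture holds for $\pi$. In fact, every Picard-minimal deformation of $\pi$ has integral semistable general singular fibres.*

**Theorem C.** *Sawon's conjecture holds for every Lagrangian fibration of type $K3^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG6}$ or $\mathrm{OG10}$.*

Picard-minimality cannot be dropped from Theorem A. The Hilbert scheme of an elliptic K3 surface with a cuspidal fibre has a class with $a=1$, and it has general singular fibres of type II.

I do not prove the conjecture in full. It remains open for fibrations of hypothetical new deformation types that have no class $\Theta$ as in Theorem A.

The idea of the proof is that an unstable fibre forces all sections of $\Theta$ to vanish on a codimension two subvariety of positive symplectic volume. For $a=n+1$ this contradicts an intersection number. For $a=1$ it forces the smooth fibres to be products, which the local monodromy excludes.

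## 2. Preliminaries

We use the following known facts.

**(a) Fibres.** The map $\pi$ is flat. The restriction $H^2(X,\mathbb R)\to H^2(F,\mathbb R)$ has rank one and kernel $L^\perp$. These results are due to Matsushita and Voisin; see [HM].

For $\alpha\in T_b^*\mathbb P^n$, define $v_\alpha$ along $X_b$ by $\sigma(v_\alpha,\cdot)=\pi^*\alpha$. It is the restriction of a Hamiltonian vector field whose flow preserves the fibres. Thus $v_\alpha$ is a vector field on $X_b$, tangent to the singular locus of $X_b$. At $z\in X_b$, the vectors $v_\alpha(z)$ span $(\ker d\pi_z)^\perp$. This space equals $T_zX_b$ if $\pi$ is smooth at $z$.

**(b) Riemann–Roch.** For a line bundle $M$, the number $\chi(X,M)$ is a polynomial in $q(M)$ with constant term $n+1$ [Hu]. Jiang [J] proved that its coefficients are positive and that $\int_X\mathrm{td}^{1/2}(X)<1$ for $n\ge2$.

For $n=2$, the Hitchin–Sawon formula (see [NW]) reads
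$$\Big(\int_X c_2M^2\Big)^2=384\int_X\mathrm{td}^{1/2}(X)\int_X M^4.$$
Write $\chi(X,M)=3+p_1y+p_2y^2$, where $y$ is a fixed positive multiple of $q(M)$. It follows that
$$p_1^2/p_2=16\int_X\mathrm{td}^{1/2}(X)<16. \tag{1}$$

**(c) Twists.** Let $\eta$ be a Fubini–Study form in the class $c_1(\mathcal O(1))$. For $\tau\in\mathbb C$, the form $\sigma+\tau\pi^*\eta$ is holomorphic symplectic for a complex structure $X^\tau$ on $X$, and $\pi:X^\tau\to\mathbb P^n$ is a Lagrangian fibration [V]. Locally over $\mathbb P^n$, it is isomorphic to the original fibration [AR]. Every $X^\tau$ is Kähler [SV].

**(d) General singular fibres.** Suppose that $X$ is projective and $\pi$ is Picard-minimal. Apply [KOS, Corollary 1.2] and the classification of [HO] and [K2, Theorem 5.2.1 and Table 1] over a general line. A general singular fibre $X_t$ is reduced and has one of two forms.

* **(S)** It has normal crossings. Its normalization is a disjoint union of bundles $Y_j=\mathbb P(\mathcal O\oplus\mathcal L_j)$ over abelian varieties of dimension $n-1$, with $\mathcal L_j\in\mathrm{Pic}^0$. These are glued cyclically along their zero and infinity sections.
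* **(U)** It is $(C\times A)/G$. Here $C$ is a Kodaira curve of type II, III or IV, and $A$ is an abelian variety of dimension $n-1$. The finite group $G$ acts diagonally, and acts freely by translations on $A$. In type II, $G$ is trivial.

In case (U) the Néron model is not semi-abelian. By Grothendieck's criterion, the local monodromy is then not unipotent.

Call an irreducible subvariety $Z\subset X$ of codimension two *symplectic* if $\sigma|_Z$ is nondegenerate at some smooth point. The next lemma is the equality case of a standard positivity argument, as in [Bo, §4].

**Lemma 1.** *Let $E$ be an effective divisor and $M$ a line bundle with $q(E,M)=0$. Let $s\in H^0(E,M|_E)$ vanish identically on no component of $E$. Then no component of the zero locus of $s$ is symplectic.*

*Proof.* The integral of $(\sigma\wedge\bar\sigma)^{n-1}$ over the cycle of zeros of $s$ is a positive multiple of $q(E,M)$, so it is zero. Each component contributes a nonnegative amount, and a symplectic component would contribute a positive amount. ∎

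**Lemma 2.** *Let $\pi$ be Picard-minimal, and let $\Theta\in H^2(X,\mathbb Z)$ satisfy $q(\Theta,L)>0$. Some twist $X^\tau$ is projective of Picard number two and has $\Theta$ as the class of a $\pi$-ample line bundle.*

*Proof.* Take $\tau=-q(\sigma,\Theta)/q(L,\Theta)$. Then $\Theta$ is orthogonal to the period $\sigma+\tau L$, so it has type $(1,1)$. Since $q(\Theta+kL)>0$ for $k\gg0$, the manifold $X^\tau$ is projective [Hu].

We have $\mathrm{NS}(X^\tau)\cap L^\perp=\mathrm{NS}(X)\cap L^\perp$, so $\rho(X^\tau)=2$. An ample class has the form $u\Theta+vL$, and pairing it with $L$ gives $u>0$. Hence $\Theta$ is $\pi$-ample. ∎

Twisting changes neither the fibres nor the monodromy. In particular, the alternative (S) or (U) holds for all Picard-minimal fibrations.

In Sections 3–6 we assume the hypotheses of Theorem A. By Lemma 2, we may also assume that $X$ is projective, that $\rho(X)=2$, and that $\Theta$ is a $\pi$-ample line bundle.

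## 3. The linear system $|\Theta|$

For the known deformation types, the group action in the next lemma was constructed by Kim [K1].

**Lemma 3.** *The group $K=K(\Theta)$ acts on $X$ over $\mathbb P^n$, and a central extension $\mathcal G$ of $K$ by $\mathbb C^*$ acts compatibly on $\Theta$. After replacing $\Theta$ by some $\Theta+kL$:*

1. *$R\pi_*\Theta\cong\mathcal O^{\oplus a}$;*
2. *$U=H^0(X,\Theta)$ is an irreducible representation of $\mathcal G$;*
3. *the restriction $U\to H^0(X_b,\Theta)$ is an isomorphism for every $b$.*

*Proof.* Over $\mathbb P^n\setminus\Delta$, the kernels of the polarizations form a finite étale group scheme. It is constant by hypothesis. Translation by $g\in K$ is therefore a birational self-map of $X$ over $\mathbb P^n$.

This map is an isomorphism in codimension one, and it induces an isometry of $\mathrm{NS}(X)$ fixing $L$. Write $g^*\Theta=u\Theta+vL$. Pairing with $L$ gives $u=1$, and $q(g^*\Theta)=q(\Theta)$ gives $v=0$. So $g$ acts trivially on $\mathrm{Pic}(X)$. It preserves an ample class and is therefore biregular.

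Let $\mathcal G$ be the group of pairs consisting of $g\in K$ and an isomorphism $\Theta\cong g^*\Theta$. Restriction identifies $\mathcal G$ with the theta group of $\Theta|_F$. By Mumford [Mu, §1], $W=H^0(F,\Theta)$ is irreducible, and every weight one representation of $\mathcal G$ is a sum of copies of $W$.

Relative Kodaira vanishing gives $R^i\pi_*\Theta=0$ for $i>0$. Since $\pi$ is flat, $\pi_*\Theta$ is locally free of rank $a$, and its formation commutes with base change. The group $\mathcal G$ acts on it $\mathcal O$-linearly, so
$$\pi_*\Theta\cong W\otimes\mathcal Hom_{\mathcal G}(W\otimes\mathcal O,\pi_*\Theta).$$
The second factor is a line bundle on $\mathbb P^n$. Twisting $\Theta$ makes it trivial, and all three assertions follow. ∎

We keep this normalization of $\Theta$. The next argument extends the Riemann–Roch comparison used for $a=1$ in [DHMV].

**Lemma 4.** *Put $x=q(\Theta)/(2q(\Theta,L))$. Then $(a,x)=(1,-1)$ or $(a,x)=(n+1,0)$.*

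*Proof.* Put $y(M)=q(M)/(2q(\Theta,L))$, and write $\chi(X,M)=P(y(M))$. We have $y(\Theta+kL)=x+k$ and $\chi(X,\Theta+kL)=a\binom{n+k}{n}$. Hence
$$P(y)=a\binom{y-x+n}{n}. \tag{2}$$
By (b), the root $x-1$ of $P$ is negative. The equation $P(0)=n+1$ becomes
$$a\prod_{j=1}^n(j-x)=(n+1)!.$$
If $x$ is an integer, then $x\le0$. For $x\le-2$ the product exceeds $(n+1)!$, which leaves the two stated solutions.

Otherwise write $1-x=u/s$ with $u\ge1$ and $s\ge2$ coprime. The integer $N=\prod_{j=0}^{n-1}(u+js)$ is prime to $s$ and satisfies $aN=s^n(n+1)!$. Thus $N$ divides $(n+1)!$.

Suppose that $n\ge3$. If $s=2$, then $N$ is odd and $N\ge1\cdot3\cdots(2n-1)>(n+1)!/2$. If $s\ge3$, then $N\ge1\cdot4\cdots(3n-2)>(n+1)!$. Both cases are impossible.

Suppose that $n=2$. Then $u(u+s)$ divides $6$, so $u=1$ and $s\in\{2,5\}$. We obtain
$$P(y)=3(1+sy)\Big(1+\frac{sy}{s+1}\Big),\qquad \frac{p_1^2}{p_2}=\frac{3(s+2)^2}{s+1}\ge16.$$
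This contradicts (1). ∎

**Lemma 5.** *If $a=1$, the unique member of $|\Theta|$ is a prime divisor. If $a=n+1$, the base locus of $|\Theta|$ contains no symplectic subvariety of codimension two.*

*Proof.* Let $D$ be a prime divisor that does not dominate $\mathbb P^n$. By (a), its class lies in $\mathrm{NS}(X)\cap L^\perp$, so it is proportional to $L$. Thus $D$ is numerically trivial on the connected fibres of $\pi$, and it contains every fibre that it meets.

The fibre over a general point of the hypersurface $\pi(D)$ is reduced by (d). By Lemma 3(3), no nonzero section of $\Theta$ vanishes on $D$.

Consequently, every component $E$ of a member of $|\Theta|$ dominates $\mathbb P^n$. By (a), we have $E|_F\equiv\mu\,\Theta|_F$ with $0<\mu\le1$. If $a=1$, then $\Theta|_F$ is primitive. Hence $\mu=1$, which proves the first assertion.

Let $a=n+1$. If $E$ were a fixed component, Lemma 3(3) would give
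$$a=h^0(F,\Theta-E)\le\max\{1,(1-\mu)^na\}<a.$$
So two general members of $|\Theta|$ have no common component. Since $q(\Theta)=0$, Lemma 1 applies to their intersection. ∎

## 4. Restriction to a singular fibre

Fix a component $\Delta_1$ of $\Delta$ and a general point $t\in\Delta_1$. Let $\Sigma_t$ be the reduced singular locus of $X_t$. By (d), it is a disjoint union of abelian varieties of dimension $n-1$.

Let $\Sigma$ be a component of the critical locus of $\pi$ that dominates $\Delta_1$. It has codimension two in $X$.

**Lemma 6.** *The variety $\Sigma$ is symplectic. At a general point $z\in\Sigma$, with $t=\pi(z)$, we have $\operatorname{im}d\pi_z=T_t\Delta_1$.*

*Proof.* Generic smoothness gives
$$d\pi_z(T_z\Sigma)=T_t\Delta_1,\qquad T_z\Sigma\cap\ker d\pi_z=T_z\Sigma_t.$$
Since $z$ is critical, $\operatorname{im}d\pi_z=T_t\Delta_1$. The vectors $v_\alpha(z)$ therefore span a space of dimension $n-1$. By (a), this space is $T_z\Sigma_t$.

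Let $w\in T_z\Sigma$ be $\sigma$-orthogonal to $T_z\Sigma$. It is orthogonal to every $v_\alpha(z)$, so $d\pi_z(w)=0$. Hence $w=v_\beta(z)$ for some $\beta$. The covector $\beta$ vanishes on $d\pi_z(T_z\Sigma)=\operatorname{im}d\pi_z$, so $w=0$. ∎

**Lemma 7.** *We have $h^0(\Sigma_t,\Theta)=a$. If $X_t$ is not semistable, then it has type II and $\Theta\cdot C=1$. If $a=1$, then $X_t$ is irreducible.*

*Proof.* Put
$$h=h^0(\Sigma_t,\Theta)=\frac{\Theta^{n-1}\cdot\Sigma_t}{(n-1)!}.$$
This is a positive integer, independent of the general point $t$. We compare it with $a=\Theta^n\cdot X_t/n!$.

In case (S), $\Sigma_t$ is the disjoint union of the zero sections $A_j\subset Y_j$. Their normal bundles are numerically trivial. If $m_j\ge1$ is the degree of $\Theta$ on a ruling of $Y_j$, then
$$a=\sum_j m_j\,h^0(A_j,\Theta)\ge h. \tag{3}$$

In case (U), $\Sigma_t=(\{o\}\times A)/G$, where $o$ is the singular point of $C$. Computing both intersection numbers on the normalization of $C\times A$ gives
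$$a=(\Theta\cdot C)\,h. \tag{4}$$

Suppose that $h<a$. Then $a>1$, so $a=n+1$. The restriction $U\to H^0(\Sigma_t,\Theta)$ has a nonzero kernel. This kernel is $\mathcal G$-stable, because $K$ preserves $\Sigma_t$. By irreducibility, it is all of $U$.

This holds for general $t$, so $\Sigma$ lies in the base locus of $|\Theta|$. That contradicts Lemmas 5 and 6. Hence $h=a$.

In case (U), equation (4) now gives $\Theta\cdot C=1$. Since $\Theta$ is ample on $X_t$, the curve $C$ is irreducible, so it has type II. In case (S), equation (3) shows that $a=1$ allows only one component. ∎

Suppose now that $X_t=C\times A$ has type II. The morphism $A\to\mathrm{Pic}^1(C)\cong\mathbb A^1$ defined by $\Theta$ is constant. By the seesaw principle,
$$\Theta|_{X_t}\cong M\boxtimes N,\qquad \deg M=1.$$
The space $H^0(C,M)$ is spanned by one section. Its divisor is a Cartier divisor of length one, so it is a smooth point $p\in C$. By Lemma 3(3), we have the equality of sets
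$$\operatorname{Bs}|\Theta|\cap X_t=(\{p\}\times A)\ \cup\ (C\times\operatorname{Bs}|N|). \tag{5}$$
Write $\Gamma_t=\{p\}\times(A\setminus\operatorname{Bs}|N|)$.

By the Künneth formula, each $v_\alpha$ decomposes as
$$v_\alpha=v_\alpha^C+v_\alpha^A,\qquad v_\alpha^C\in H^0(C,T_C),\quad v_\alpha^A\in H^0(A,T_A). \tag{6}$$

**Lemma 8.** *Suppose that the general fibre over $\Delta_1$ has type II. Then the reduced algebraic set $\mathbf B=\operatorname{Bs}|\Theta|\cap\pi^{-1}(\Delta_1)$ has a nonempty subset $Z$, open in the classical topology, such that:*

1. *$Z$ is a manifold of dimension $2n-2$ on which $\sigma$ is nondegenerate;*
2. *$Z\to\Delta_1$ is a submersion whose fibres are open subsets of the $\Gamma_t$.*

*Proof.* Let $f$ be a local equation of $\Delta_1$. By Lemma 6, $v_{df}$ vanishes at a point of $\Sigma_t$. Thus its constant component $v_{df}^A$ is zero, and $v_{df}$ is tangent to the curves $C\times\{w\}$. Where $\pi$ is smooth, $v_{df}$ is nonzero and spans the kernel of $\sigma$ on the hypersurface $\pi^{-1}(\Delta_1)$.

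By (5), $\{p\}\times A$ is an irreducible component of the fibre of $\mathbf B$ over $t$. Choose $t$ and $z\in\Gamma_t$ general. By generic smoothness, $\mathbf B$ is smooth at $z$ and submersive over $\Delta_1$, with vertical tangent space $T_z\Gamma_t$.

Hence $T_z\mathbf B$ is a hyperplane in $T_z\pi^{-1}(\Delta_1)$ that does not contain $v_{df}(z)$. So $\sigma$ is nondegenerate on $T_z\mathbf B$.

Take a small neighbourhood $Z$ of $z$ in $\mathbf B$ that is still submersive over $\Delta_1$ and transverse to $v_{df}$. It cannot meet the second term of (5), because that term is a union of curves tangent to $v_{df}$. This proves (2). ∎

If $a=n+1$, Lemma 8 contradicts Lemma 5. Together with Lemma 7, this proves semistability when $a=n+1$.

## 5. The principal case

Let $a=1$. Let $\vartheta$ span $U$, and let $E$ be its divisor. It is prime by Lemma 5, and Lemma 4 gives
$$q(E,\Theta+2L)=0. \tag{7}$$

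Let $E^\circ\subset E$ be the dense open set where $\pi$ is smooth and $d\vartheta$ is nonzero on the tangent space of the fibre. For $z\in E^\circ$ over $b$, the functional $\alpha\mapsto d\vartheta(v_\alpha(z))$ determines a tangent direction at $b$. It therefore determines a line through $b$, and we get a morphism
$$\gamma:E^\circ\longrightarrow \mathrm{Gr}(2,n+1).$$
On a smooth fibre, this is the Gauss map of the theta divisor $E_b$.

The kernel of $\sigma|_{E^\circ}$ is a line field. Its integral curves are the *characteristic leaves*.

**Lemma 9.** *The map $\gamma$ is constant on characteristic leaves.*

*Proof.* A twisted form $\alpha\in H^0(\mathbb P^n,\Omega^1(2))$ gives a section $v_\alpha$ of $T_X\otimes L^2$. It thus gives a section
$$p_\alpha=d\vartheta(v_\alpha)\in H^0(E,(\Theta+2L)|_E).$$
For $\alpha=x_i\,dx_j-x_j\,dx_i$, these sections are the Plücker coordinates of $\gamma$.

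Let $\varphi=p_\alpha/p_\beta$ be a nonconstant ratio. For $c\in\mathbb C$, apply Lemma 1 and (7) to $p_\alpha-cp_\beta$. We find that $\sigma$ is degenerate on the hyperplane $\ker d\varphi_z\subset T_zE$ at a general point $z$.

A hyperplane of $T_zE$ on which $\sigma$ is degenerate contains the characteristic line. Hence $d\gamma$ vanishes on the characteristic line field generically, and so on all of $E^\circ$. ∎

**Lemma 10.** *If some general singular fibre has type II, then $E_b$ is reducible for general $b\in\mathbb P^n$.*

*Proof.* Take $Z$ as in Lemma 8. On $X_t=C\times A$, write $\vartheta=s\boxtimes s'$. At $z=(p,w)\in\Gamma_t$, equation (6) gives
$$d\vartheta(v_\alpha(z))=ds\big(v_\alpha^C(p)\big)\,s'(w),\qquad s'(w)\ne0.$$
Since $s$ has a simple zero at $p$, we have $z\in E^\circ$. The formula also shows that $\gamma(z)$ does not depend on $w$. Thus $\gamma|_Z$ has rank at most $n-1$.

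The form $\sigma$ is nondegenerate on the hypersurface $Z\subset E^\circ$. So $Z$ is transverse to the characteristic leaves, and the leaves through $Z$ fill an open subset of $E$. By Lemma 9 and the irreducibility of $E$,
$$\dim\overline{\gamma(E^\circ)}\le n-1.$$

The corresponding variety of incident points and lines has dimension at most $n$. Hence only finitely many of these lines pass through a general $b\in\mathbb P^n$, and the Gauss map of $E_b$ has finite image.

If $E_b$ were irreducible, it would therefore be a translate of an abelian subvariety. Such a divisor is not ample when $n\ge2$. ∎

We now finish the proof of semistability. Suppose that type II occurs. By Lemma 10 and the decomposition theorem [BL, §4.3], a general fibre is a product $F_1\times\dots\times F_k$ of principally polarized abelian varieties with $k\ge2$. The factors correspond to the components of $E_b$.

Since $E$ is irreducible, the monodromy permutes the classes of these components transitively. It therefore permutes transitively the summands of
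$$H^1(F,\mathbb C)=\bigoplus_{i=1}^k H^1(F_i,\mathbb C).$$

The group $\pi_1(\mathbb P^n\setminus\Delta)$ is generated by meridians. So some local monodromy $T$ cyclically permutes a collection of at least two summands. The trace of $T$ on their direct sum is zero.

For a general line $\ell$, the variety $\pi^{-1}(\ell)$ is smooth. By Lemma 7, the singularities of its fibres have local equations $uv=0$ or $u^2=v^3$ in $\mathbb C^{n+1}$. By the spectral sequence of nearby cycles, every eigenvalue of $T$ is an eigenvalue of a local Milnor monodromy. It thus belongs to
$$\{1,\ e^{\pi i/3},\ e^{-\pi i/3}\}.$$
All three numbers have positive real part. Hence $T$ cannot have trace zero on a nonzero invariant subspace. This contradiction proves semistability when $a=1$.

## 6. The degree of the discriminant

We follow the method of [S1]. Remove a closed subset of codimension at least two from $\mathbb P^n$, so that all remaining fibres are smooth or semistable. Over this open set, consider the complex
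$$\pi^*\Omega^1_{\mathbb P^n}\xrightarrow{\ \alpha\mapsto v_\alpha\ }T_X\xrightarrow{\ d\pi\ }\pi^*T_{\mathbb P^n}.$$
It is a short exact sequence away from the critical locus, which has codimension two. By the acyclicity lemma, it resolves $\mathcal Q=\operatorname{coker}d\pi$.

Near a critical point, choose coordinates in which $\pi=(s_1,\dots,s_{n-1},f(s,w))$. Then $\mathcal Q\cong\mathcal O/(\partial f/\partial w_j)_j$. The Hessian of $f$ in $w$ has rank two, so $\mathcal Q$ has generic length one along the critical locus.

Taking second Chern characters, the reduced critical locus has class $c_2(X)+(n+1)L^2$ over our open set. Restrict to a general line $\ell$ and apply Lemma 7:
$$\int_Xc_2(X)\,\Theta^{n-1}L^{n-1}=\sum_{t\in\ell\cap\Delta}\Theta^{n-1}\cdot\Sigma_t=(n-1)!\,a\deg\Delta .$$

The coefficient of $y^{n-1}$ in (2) is $\frac{a}{(n-1)!}\big(\frac{n+1}2-x\big)$. Also, $y(k\Theta+jL)=k^2x+kj$. Comparing the coefficients of $k^{n-1}j^{n-1}$ in the Riemann–Roch formula for $k\Theta+jL$ gives
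$$\frac{1}{12\,((n-1)!)^2}\int_Xc_2(X)\,\Theta^{n-1}L^{n-1}=\frac{a}{(n-1)!}\Big(\frac{n+1}2-x\Big).$$
Thus $\deg\Delta=6(n+1-2x)$. With Lemmas 4 and 7, this completes the proof of Theorem A. ∎

Corollary B follows. Its hypothesis is invariant under deformation, and we may change the sign of $\Theta$ to ensure $q(\Theta,L)>0$.

## 7. The known deformation types

We now prove Theorem C. Use the primitive integral normalization of $q$, and define $d>0$ by $q(L,H^2(X,\mathbb Z))=d\mathbb Z$.

### The case $d=1$

Replace $\pi$ by a very general deformation, and choose $\Theta$ with $q(\Theta,L)=1$. The known Fujiki constants give $a=1$ for $K3^{[n]}$ and $\mathrm{OG10}$, and $a=n+1$ for $\mathrm{Kum}_n$ and $\mathrm{OG6}$. Since $a<2^n$, the polarization $\Theta|_F$ is primitive.

Kim [K1] proved that, for all four types, the kernel of the primitive polarization is a constant group scheme. So Theorem A applies.

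For $\mathrm{OG6}$ and $\mathrm{OG10}$ we always have $d=1$. Indeed, $L$ is primitive [KOS, KV], and the discriminant quadratic forms of these two lattices have no nonzero isotropic element.

### The case $d\ge2$

This case needs only known deformation results and classical geometry.

By Matsushita [Mat], $\pi$ extends to a family $\Pi:\mathcal X\to\mathbb P^n\times T$ over the smooth connected local deformation space $T$ of $(X,L)$. Let $\mathcal N\subset\mathcal X$ be the set of points where the fibre of $\Pi$ is neither smooth nor a hypersurface singularity with quadratic part of rank at least two. This is a Zariski closed condition on the relative 2-jet of $\Pi$. By properness,
$$T'=\{s\in T:\dim\Pi(\mathcal N)_s\ge n-1\}$$
is a closed analytic subset of $T$.

Types II, III and IV have local equations $u^2=v^3$, $u^2=v^4$ and $u^3=v^3$. Hence a Picard-minimal member has semistable general singular fibres exactly when it lies outside $T'$. The conjecture for $\pi$ is therefore equivalent to $T'\ne T$.

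By openness of versality, this condition is locally constant in families of Lagrangian fibrations. It suffices to find one member of each deformation class with semistable general singular fibres.

By Markman [Mar] and Wieneck [W1, W2], $\pi$ is deformation equivalent to a Beauville–Mukai system over $|dH|$. The underlying surface $S$ is a K3 surface for type $K3^{[n]}$ and an abelian surface for type $\mathrm{Kum}_n$. We may take $\mathrm{NS}(S)=\mathbb ZH$ with $H$ ample, so that the total space is projective of Picard number two.

The fibre over a smooth curve $C\in|dH|$ is a torsor under $J(C)$ in the K3 case, and under an abelian subvariety of $J(C)$ in the abelian case. Suppose that the singular curves in codimension one are nodal. Then the local monodromies are unipotent by Picard–Lefschetz, and (d) gives semistability.

It remains to check that these curves are nodal. Unless $d=2$ and $H^2=2$, the bundle $dH$ is very ample; see [SD] and [BL, §4.5]. Nodality then follows from the existence of Lefschetz pencils. There are two remaining cases.

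* **$S$ is a K3 surface.** It is a double plane branched along a smooth sextic, and $|2H|$ consists of the preimages of conics. In codimension one, singular members come from general line pairs and from smooth conics simply tangent to the sextic at one point. Their preimages have two nodes and one node, respectively.

* **$S$ is a principally polarized abelian surface.** The system $|2H|$ consists of the preimages of plane sections of the Kummer quartic, and the double cover is étale away from the sixteen nodes. A general tangent plane gives a curve with two nodes. Near a ramification point the cover is $(u,v)\mapsto(u^2,uv,v^2)$, so a general plane through a node gives a curve with one node.

This proves Theorem C. ∎
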